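\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\area}{area}

\title[Systolic inequalities for spindle orbifolds]{A short proof of the sharp systolic inequalities for rotationally symmetric spindle orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorems of Lange and Soethe that the Besse metrics are exactly the maximizers of three systolic ratios among rotationally symmetric spindle orbifolds. The area of the orbifold is four times the area under the graph of the radial action, and the absence of short closed geodesics forces a triangle to fit under this graph.
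\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A systolic inequality bounds the length of a shortest closed geodesic in terms of the volume. On the $2$-sphere such a bound is due to Croke \cite{Cro88}. For spheres of revolution the best constant was found by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS21}: the squared length is at most $\pi$ times the area, with equality exactly for Zoll metrics.

Lange and Soethe \cite{LS21} extended this result to the \emph{spindle orbifolds} $\Oo=S^2(m,n)$, which are spheres with two cone points of orders $m,n\ge1$. A Riemannian spindle orbifold is \emph{rotationally symmetric} if it carries an effective isometric circle action, and \emph{Besse} if each of its geodesics is closed. Its unit tangent bundle $T^1\Oo$ is a closed $3$-manifold whose fundamental group is cyclic of order $m+n$. For a divisor $d$ of $m+n$, let $\ell_d$ be the least length of a closed geodesic, not necessarily prime, whose lift to $T^1\Oo$ represents an element of the subgroup of order $d$. Put
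\[
 \rho_{\mathrm{contr},d}(\Oo)=\frac{\ell_d^2}{\area(\Oo)} .
\]
The main theorem of \cite{LS21} concerns the \emph{contractible systolic ratio} $\rho_{\mathrm{contr}}=\rho_{\mathrm{contr},1}$.

\begin{thmA}[Lange--Soethe]
Every rotationally symmetric spindle orbifold $\Oo=S^2(m,n)$ satisfies
\[
 \rho_{\mathrm{contr}}(\Oo)\le 2(m+n)\pi ,
\]
with equality if and only if $\Oo$ is Besse.
\end{thmA}

It has two companions. For $m=n=1$ the first of them gives the inequality of \cite{ABHS21}.

\begin{thmB}[Lange--Soethe]
Every rotationally symmetric spindle orbifold $\Oo=S^2(m,n)$ with $m+n$ even satisfies
\[
 \rho_{\mathrm{contr},2}(\Oo)\le \frac{m+n}{2}\,\pi ,
\]
with equality if and only if $\Oo$ is Besse.
\end{thmB}

For the second, let $\tau_k$ be the infimum of all $\tau$ for which there are at least $k$ closed geodesics of length at most $\tau$, and put $\rho_k(\Oo)=\tau_k^2/\area(\Oo)$. Here iterates are counted separately and orientations are ignored. The oriented count is treated in Remark~\ref{rmk:count}.

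\begin{thmC}[Lange--Soethe]
Let $\alpha\in\{0,1\}$ be the residue of $m+n$ modulo $2$ and let $a=\frac{m+n}{2-\alpha}$. Every rotationally symmetric spindle orbifold $\Oo=S^2(m,n)$ satisfies
\[
 \rho_a(\Oo)\le\frac{2(m+n)\pi}{(2-\alpha)^2},
\]
with equality if and only if $\Oo$ is Besse.
\end{thmC}

The proof in \cite{LS21} follows \cite{ABHS21}. It constructs a generating function for the return map to a Birkhoff annulus and determines its boundary values. It then splits the contact volume of $T^1\Oo$ into the part swept out by the annulus and a remainder, and estimates the remainder against a boundary term. The equality case uses the classification of rotationally symmetric Besse metrics and the linearized flow along an equator. Vialaret \cite{Via25} gave a second proof of Theorem~A, as a consequence of a more general theorem on invariant tight contact forms. It also rests on a surface of section and on the techniques of \cite{ABHS21}.

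In this note we prove the three theorems at once by a more elementary argument. For the metric $ds^2+r(s)^2d\theta^2$ we consider the radial action
\[
 G(\kappa)=2\int_{\{r>\kappa\}}\sqrt{1-\kappa^2/r(s)^2}\;ds
\]
for \emph{all} $\kappa\ge0$, regardless of the critical values of $r$. Exchanging two integrals gives the exact formula $\area(\Oo)=4\int_0^\infty G$. A minimum point of $G(\kappa)+\pi(m+n)\kappa$ yields a closed geodesic with contractible lift whose length is at most twice the minimum value. So the graph of $G$ lies above the line $\ell_1/2-\pi(m+n)\kappa$, and the area of the triangle under this line gives the inequality of Theorem~A. Equality holds when the triangle fills the region under the graph, and this turns out to be the Besse condition. There is no remainder to estimate, and we need neither contact geometry, nor the classification of Besse metrics, nor the linearized flow.

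Several ingredients come from earlier work. Below the smallest critical value of $r$, the function $G(\kappa)+\pi(m+n)\kappa$ is the generating function of \cite{ABHS21,LS21} in a rescaled variable, see \cite[Lemma~4.3]{ABHS21}. The idea of minimizing it and integrating the resulting piecewise linear bound is due to \cite{ABHS21}. The function $G$ is a classical action variable. Ferreira, Ramos and Vicente \cite{FRV23} use triangles under its graph to bound Gromov widths for spheres with one equator, and inscribed triangles play a similar role for toric domains in \cite{GHR22}. The decomposition of $T^1\Oo$ into two solid tori is taken from \cite{Lan20}, and the rationality argument at the start of Proposition~\ref{prop:besse} is classical, see \cite[Chapter~4]{Bes78}. Our contribution is the shorter route: the use of $G$ on the whole half-line, the direct treatment of both directions of the equality case, and a pair of angle functions which does all the work at the cone points. No result of the papers just cited is used in the proof.

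In Section~\ref{sec:prelim} we describe the relevant geodesics and their homotopy classes. In Section~\ref{sec:action} we study the radial action. Theorems~A, B and C are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Oo=S^2(m,n)$ is a rotationally symmetric spindle orbifold. We write $N=m+n$ and $x_+=\max\{x,0\}$.

\subsection{Rotationally symmetric metrics}\label{sub:metrics}

Away from the two fixed points of the circle action, the \emph{poles}, the metric has the form
\[
 ds^2+r(s)^2d\theta^2,\qquad s\in(0,M),\quad\theta\in\R/2\pi\Z .
\]
The set $\{s<M\}$ is the quotient by $\Z_m$ of a smooth Riemannian disc with geodesic polar coordinates $(s,\phi)$, where $\theta=m\phi$. The same holds for $\{s>0\}$ with $M-s$ and $n$ in place of $s$ and $m$. In particular $r(0)=r(M)=0$, $r'(0)=1/m$ and $r'(M)=-1/n$, so the critical points of $r$ form a nonempty compact subset of $(0,M)$. We fix a critical point $s_0$ for which $r_0:=r(s_0)$ is smallest. The parallel $\{s=s_0\}$ is a closed geodesic of length $2\pi r_0$, which we call \emph{the equator}.

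We write unit vectors away from the poles as $\cos\beta\; r^{-1}\partial_\theta+\sin\beta\;\partial_s$. The \emph{Clairaut constant} $\kappa=r\cos\beta$ is preserved along each unit speed geodesic, and
\begin{equation}\label{eq:geodesic}
 \dot\theta=\frac{\kappa}{r^2},\qquad \dot s^2=1-\frac{\kappa^2}{r^2},\qquad \ddot s=\frac{\kappa^2r'}{r^3}.
\end{equation}

Let $0\le\kappa<r_0$. Since $r$ has no critical value in $[0,\kappa]$, the set $I_\kappa=\{r\ge\kappa\}\subset[0,M]$ is an interval, with $r>\kappa$ in its interior and $r'\ne0$ at its ends. By \eqref{eq:geodesic}, along a geodesic with Clairaut constant $\pm\kappa$ the coordinate $s$ therefore runs periodically back and forth between the ends of $I_\kappa$, with $\dot s\neq0$ in between. This includes the \emph{meridians}, which have $\kappa=0$ and travel from pole to pole. Up to a time shift, a rotation and the reflection $\theta\mapsto-\theta$, each such geodesic is the geodesic $\gamma_\kappa$ with initial data
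\[
 s=s_0,\qquad\theta=0,\qquad\beta=\beta_\kappa:=\arccos(\kappa/r_0).
\]

\subsection{The unit tangent bundle}

The rotations of $\Oo$ induce a circle action $R_u$, $u\in\R/2\pi\Z$, on $T^1\Oo$, which commutes with the geodesic flow. Its orbits are freely homotopic to each other, and the lift of the equator is one of them. Let $V_-$ and $V_+$ be the parts of $T^1\Oo$ over $\{s<M\}$ and $\{s>0\}$, respectively.

\begin{lemma}\label{lem:angles}
The $\R/2\pi\Z$-valued functions $\theta-m\beta$ and $\theta+n\beta$ extend continuously to $V_-$ and $V_+$, respectively. The group $\pi_1(T^1\Oo)$ is cyclic of order $N$, generated by the class $h$ of an orbit of the circle action.
\end{lemma}

\begin{proof}
In the disc covering $\{s<M\}$, move a unit vector to the centre by parallel transport along the radius. It arrives with polar angle $\psi=\phi+\pi/2-\beta$. The group $\Z_m$ changes $\psi$ by multiples of $2\pi/m$, so
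\[
 m\psi=\theta-m\beta+m\pi/2
\]
is well defined and continuous on $V_-$. Radial transport deformation retracts $V_-$ onto the fibre over the pole, and $m\psi$ maps this fibre homeomorphically onto the circle. Hence $\theta-m\beta\colon V_-\to\R/2\pi\Z$ is a homotopy equivalence. Replacing $s$ by $M-s$ changes the sign of $\beta$ and gives the same conclusion for $\theta+n\beta$ on $V_+$.

The intersection $V_-\cap V_+$ is the product of $(0,M)$ and the $(\theta,\beta)$-torus. The $\theta$-circle $h$ generates both groups $\pi_1(V_\pm)\cong\Z$, and the $\beta$-circle represents $h^{-m}$ in $V_-$ and $h^n$ in $V_+$. By van Kampen's theorem, $\pi_1(T^1\Oo)=\langle h\mid h^{-m}=h^n\rangle$.
\end{proof}

\subsection{Period and rotation angle}

For $0\le\kappa<r_0$ let $t_1(\kappa)<T(\kappa)$ be the first two positive times at which $\gamma_\kappa$ crosses the equator. The crossings are transverse, so both times depend continuously on $\kappa\in[0,r_0)$. The number $T(\kappa)$ is the minimal period of $s$ along $\gamma_\kappa$. For $\kappa>0$ let $\Theta(\kappa)>0$ be the increment of $\theta$ along $\gamma_\kappa|_{[0,T(\kappa)]}$, and set $\Theta(0)=\pi N$.

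\begin{lemma}\label{lem:rotation}
The function $\Theta$ is continuous on $[0,r_0)$. For every $\kappa\in[0,r_0)$ the path $\dot\gamma_\kappa|_{[0,T(\kappa)]}$ is homotopic in $T^1\Oo$, with fixed endpoints, to the path $R_u\dot\gamma_\kappa(0)$, $0\le u\le\Theta(\kappa)$.
\end{lemma}

\begin{proof}
The path $\dot\gamma_\kappa$ lies in $V_+$ on $[0,t_1]$ and in $V_-$ on $[t_1,T]$. Let $\Delta(\kappa)$ be the increment of $\theta+n\beta$ on the first piece plus the increment of $\theta-m\beta$ on the second. By Lemma~\ref{lem:angles}, $\Delta$ is defined and continuous on $[0,r_0)$. Moreover $\Delta(0)=0$, because $\theta$ and $\beta$ are constant along a meridian between its visits to the poles. For $\kappa>0$ the angle $\beta$ stays in $(-\pi/2,\pi/2)$. It goes from $\beta_\kappa$ to $-\beta_\kappa$ on the first piece and back on the second, so
\[
 \Theta(\kappa)=\Delta(\kappa)+2N\beta_\kappa .
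\]
As $\beta_0=\pi/2$, this also holds for $\kappa=0$. Thus $\Theta$ is continuous.

For $\kappa>0$ the homotopy is given by linear interpolation in the coordinates $(s,\theta,\beta)\in(0,M)\times\R\times(-\pi/2,\pi/2)$. So the first path followed by the reverse of the second is a contractible loop. Both paths depend continuously on $\kappa\in[0,r_0)$, and therefore the same is true for $\kappa=0$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $0\le\kappa<r_0$ and $t>0$. The segment $\gamma_\kappa|_{[0,t]}$ is a closed geodesic if and only if $t=jT(\kappa)$ and $j\Theta(\kappa)=2\pi w$ for positive integers $j$ and $w$. In this case its lift represents $h^w$.
\end{cor}

\begin{proof}
The geodesic crosses the equator with $\dot s>0$ exactly at the multiples of $T(\kappa)$. Apply Lemma~\ref{lem:rotation}, suitably rotated, to each of the $j$ periods.
\end{proof}

\section{The radial action}\label{sec:action}

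For $\kappa\ge0$ and $s\in(0,M)$ we put
\[
 p(\kappa,s)=\sqrt{\bigl(1-\kappa^2/r(s)^2\bigr)_+}\,,\qquad G(\kappa)=2\int_0^Mp(\kappa,s)\,ds .
\]
The function $G$ is continuous on $[0,\infty)$ by dominated convergence. It is positive for $\kappa<\max r$ and zero otherwise.

\begin{lemma}\label{lem:action}
We have
\begin{equation}\label{eq:area}
 \area(\Oo)=4\int_0^\infty G(\kappa)\,d\kappa .
\end{equation}
On $[0,r_0)$ the function $G$ is continuously differentiable, and
\begin{equation}\label{eq:action}
 G'(\kappa)=-\Theta(\kappa),\qquad T(\kappa)=G(\kappa)+\kappa\,\Theta(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $s$ the graph of $p(\cdot,s)$ bounds a quarter of an ellipse with semi-axes $1$ and $r(s)$, so $\int_0^\infty p\,d\kappa=\pi r(s)/4$. By Tonelli's theorem,
\[
 4\int_0^\infty G\,d\kappa=2\pi\int_0^Mr\,ds=\area(\Oo).
\]

In one period $\gamma_\kappa$ traverses $I_\kappa$ twice, with $|\dot s|=p$. For $0<\kappa<r_0$ we thus get from \eqref{eq:geodesic}
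\[
 T(\kappa)=2\int_{I_\kappa}\frac{ds}{p},\qquad
 \Theta(\kappa)=2\int_{I_\kappa}\frac{\kappa\,ds}{r^2p}=-2\int_0^M\partial_\kappa p\,ds .
\]
Hence $T-\kappa\Theta=G$, and this also holds at $\kappa=0$, where both sides equal $2M$. Each $p(\cdot,s)$ is absolutely continuous and nonincreasing, so Tonelli's theorem gives $\int_0^\kappa\Theta=G(0)-G(\kappa)$. Since $\Theta$ is continuous, $G'=-\Theta$.
\end{proof}

These identities determine the area and the lengths of the closed geodesics of a Besse metric.

\begin{prop}\label{prop:besse}
Suppose that $\Oo$ is Besse. Then $\area(\Oo)=2\pi Nr_0^2$. For each closed geodesic there is a positive integer $w$ such that its length is $2\pi r_0w$ and its lift represents $h^{\pm w}$. Unless the geodesic is an iterate of the equator, $N$ divides $2w$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:closed} the continuous function $\Theta$ takes values in $2\pi\Q$, so it is constant and equal to $\Theta(0)=\pi N$. By \eqref{eq:action},
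\[
 G(\kappa)=2M-\pi N\kappa\quad\text{and}\quad T(\kappa)=2M\qquad\text{for }0\le\kappa<r_0 .
\]
As $\kappa\to r_0$, the vector $\dot\gamma_\kappa(0)$ tends to a tangent vector of the equator. Hence $s\circ\gamma_\kappa\to s_0$ uniformly on $[0,2M]$. But $s\circ\gamma_\kappa$ maps $[0,2M]$ onto $I_\kappa\supset\{r\ge r_0\}$, and so $\{r\ge r_0\}=\{s_0\}$. Thus $G$ vanishes on $[r_0,\infty)$. By continuity $2M=\pi Nr_0$ and $G(\kappa)=\pi N(r_0-\kappa)_+$, and \eqref{eq:area} gives the area.

It also follows that the equator is the only geodesic with $|\kappa|\ge r_0$, and for its iterates the claim is clear. By Section~\ref{sub:metrics} and Corollary~\ref{cor:closed}, any other closed geodesic consists of $j$ periods with $jN=2w$, has class $h^{\pm w}$, and has length $j\pi Nr_0=2\pi r_0w$.
\end{proof}

\section{Proof of the systolic inequalities}\label{sec:proof}

\begin{proof}[Proof of Theorems A, B and C]
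In the three cases let $(k,\ell)$ be
\[
 (N,\ell_1),\qquad(N/2,\ell_2),\qquad(a,\tau_a),
\]
respectively, and put $c=\ell/(2\pi k)$. In each case $2k/N$ is an integer. In Theorems~A and~B the closed geodesics that compete for $\ell$ are those whose class is a power of $h^k$, by Lemma~\ref{lem:angles}. All three inequalities read $\ell^2\le(2\pi k^2/N)\area(\Oo)$, that is,
\begin{equation}\label{eq:goal}
 \area(\Oo)\ge2\pi Nc^2 .
\end{equation}

\smallskip
\emph{The inequality.} The $k$-th iterate of the equator has class $h^k$, and the first $k$ iterates have length at most $2\pi r_0k$. Hence $c\le r_0$ in all three cases. We claim that
\begin{equation}\label{eq:triangle}
 F(\kappa):=G(\kappa)+\pi N\kappa\ \ge\ \pi Nc\qquad\text{for all }\kappa\ge0 .
\end{equation}
The function $F$ is continuous and tends to infinity, so it suffices to check this at a minimum point $\kappa$. If $\kappa\ge r_0$, then $F(\kappa)\ge\pi Nr_0\ge\pi Nc$. If $\kappa<r_0$, then $\Theta(\kappa)=\pi N$: for $\kappa=0$ this is the definition, and for $\kappa>0$ it is the equation $F'(\kappa)=0$. Therefore $T(\kappa)=F(\kappa)$ by \eqref{eq:action}. By Corollary~\ref{cor:closed}, the first $2k/N$ periods of $\gamma_\kappa$ form a closed geodesic of class $h^k$. It meets the equator in finitely many points, so its rotations are infinitely many distinct closed geodesics of the same length. In all three cases we conclude that
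\[
 2\pi kc=\ell\le\frac{2k}{N}F(\kappa),
\]
which proves \eqref{eq:triangle}. Since also $G\ge0$, we have $G(\kappa)\ge\pi N(c-\kappa)_+$, and so
\[
 \area(\Oo)=4\int_0^\infty G(\kappa)\,d\kappa\ \ge\ 4\pi N\int_0^\infty(c-\kappa)_+\,d\kappa=2\pi Nc^2 .
\]

\smallskip
\emph{Equality implies Besse.} If equality holds, then $G(\kappa)=\pi N(c-\kappa)_+$ for all $\kappa\ge0$, by continuity. Comparing the zero sets gives $\max r=c$, and since $c\le r_0$ we get $\max r=c=r_0$. Now $\Theta=-G'=\pi N$ on $[0,r_0)$, so all geodesics with $|\kappa|<r_0$ are closed by Corollary~\ref{cor:closed}. A geodesic with $|\kappa|\ge r_0=\max r$ has $\dot s=0$ by \eqref{eq:geodesic}. It runs along a parallel and is closed as well.

\smallskip
\emph{Besse implies equality.} Let $\Oo$ be Besse. By Proposition~\ref{prop:besse}, a closed geodesic shorter than $2\pi r_0k$ has length $2\pi r_0w$ and class $h^{\pm w}$ with $0<w<k$. In Theorems~A and~B this class is not a power of $h^k$, because $h$ has order $N$ and $k$ divides $N$. In Theorem~C the number $k=a$ is the least positive integer for which $N$ divides $2k$, so the geodesic is one of the first $k-1$ iterates of the equator. In each case $\ell\ge2\pi r_0k$, and hence $c=r_0$. As $\area(\Oo)=2\pi Nr_0^2$, equality holds in \eqref{eq:goal}.
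\end{proof}

\begin{remark}\label{rmk:count}
Our convention for $\tau_k$ is the one under which $\rho_a$ is evaluated on Besse metrics in \cite[Section~6]{LS21}. The defining formula in \cite[Section~1]{LS21}, read literally, counts orbits of the geodesic flow and so distinguishes the two orientations of an equator. For this oriented count the appropriate index is $2a-1$, as in \cite[Example~1.2]{ALM21}. The proof above gives Theorem~C for it too, with $\rho_{2a-1}$ in place of $\rho_a$. Indeed, the first $a$ iterates of the equator provide $2a$ oriented closed geodesics, and a Besse metric has only $2a-2$ that are shorter than $2\pi r_0a$. The upper bound for the oriented $\rho_a\le\rho_{2a-1}$ follows, but Besse metrics attain it only if $a=1$.
\end{remark}

\end{document}
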